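\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[authoryear,square]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PLS}{\textup{\textsf{PLS}}\xspace}
\newcommand{\TFNP}{\textup{\textsf{TFNP}}\xspace}
\newcommand{\NP}{\textup{\textsf{NP}}\xspace}
\newcommand{\EFX}{\textup{\textsc{Identical-EFX}}\xspace}
\newcommand{\KNESER}{\textup{\textsc{Kneser}}\xspace}
\newcommand{\FLIP}{\textup{\textsc{Flip}}\xspace}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A Direct Proof of Intractability for EFX with Two Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

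\begin{document}

\maketitle

\begin{abstract}
We study the complexity of dividing indivisible goods so that the outcome is envy-free up to any good (EFX). Goldberg, H\o gh and Hollender proved that finding such an allocation is \PLS-complete, already for two agents with the same submodular valuation. We give a shorter proof. Hardness follows from a single reduction that starts at the definition of \PLS, so it needs neither a known complete problem nor local search on Kneser graphs. Each bundle names a candidate solution, and EFX forces the better of the two candidates to be a local optimum. Like the original theorem, the result covers any number $n\geq 2$ of identical agents.
\end{abstract}

\section{Introduction}

How hard is it for two people to split a collection of goods fairly? If the goods can be cut at will, there is a classical answer: one person forms two shares that she finds equally good, and the other picks first. Neither then envies the other. If the goods are indivisible, envy may be unavoidable, and we have to ask for less. A prominent relaxation is \emph{envy-freeness up to any good}, or EFX \citep{GMT14,CKMPSW19}. It tolerates envy towards a bundle only if deleting any one of its goods would end that envy.

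\citet{PR20} showed that agents who share a monotone valuation always have an EFX allocation. This rescues cut-and-choose, since the cutter can use a partition that is EFX for two copies of herself. They also showed that finding the partition can take exponentially many value queries when the valuation is submodular.

The computational complexity of the problem was settled by \citet{GHH25}. Alongside a greedy algorithm for a class that includes gross substitutes and budget-additive valuations, they proved the following main theorem: \emph{for two or more agents with a common submodular valuation, given by a circuit, computing an EFX allocation is \PLS-complete.} Their hardness proof, the only one we are aware of, composes three reductions:
\[
\text{any problem in }\PLS \;\leq\; \FLIP \;\leq\; \KNESER \;\leq\; \EFX .
\]
Here \FLIP and \KNESER ask for a local optimum of a circuit on the hypercube and on an odd Kneser graph, respectively. The first reduction is a theorem of \citet{JPY88}, and the third is adapted from \citet{PR20}. The second simulates the hypercube inside a Kneser graph, using three types of vertices, each with its own cost and its own analysis.

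\paragraph{Our contribution.}
We prove the same theorem directly from the definitions.
\begin{enumerate}
\item For hardness, we replace the whole chain by one reduction. Its analysis consists of a computation of marginal values (Lemma~\ref{lem:submodular}) and the transfer of a single good (Lemma~\ref{lem:main}).
\item For membership, we use an objective that records only the worst-off agent. This avoids tracking the sorted order of all agents, as the leximin++ objective of \citet{GHH25} does.
\end{enumerate}

The reduction works as follows. Every bundle has a \emph{label}, which is a candidate solution of the given local search problem. It also has a \emph{target}: a bundle with the same label and about half of the goods, whose complement is labeled by the next candidate in the search. A bundle is scored first by the quality of its label, and then by its closeness to its target. In any allocation, consider the bundle with the higher score. If it differs from its target, then some good can leave the larger bundle and raise that score, and we arrange for this to violate EFX. If it equals its target, then the other bundle carries the next candidate and yet scores no higher, so the search has reached a local optimum.

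Several ingredients come from earlier work. Using an odd number of goods, with a valuation that depends mainly on cardinality, is the idea of \citet{PR20}. Storing two solutions in one string, and rewriting one of them bit by bit under a Hamming-distance penalty, goes back to the completeness proof for \FLIP by \citet{JPY88}. A penalty of this kind also appears in \citet{GHH25}, and the passage from two agents to $n$ agents is theirs. The membership argument is the local search of \citet{PR20}, in the form given by \citet{AACGMM22} for valuations without ties, to which we add tie-breaking. What is new is to let a bundle and its complement name the two stored solutions, and to take the maximum of their scores. The maximum decides which solution is being rewritten. Consequently there are no phases to manage and no malformed allocations to treat separately.

\paragraph{Further related work.}
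Local search on odd Kneser graphs has also been studied in the query model \citep{DFK15} and in the communication model \citep{BDN19}. \citet{AR24} use the theorem of \citet{GHH25} to derive hardness for the weaker notion of epistemic EFX. For three agents with different valuations, EFX allocations exist in the additive case \citep{CGM20}, but can fail to exist in the submodular case \citep{AMMMSSW26}.

\paragraph{Outline.}
Section~\ref{sec:prelims} fixes the notation. Section~\ref{sec:pls} recalls the class \PLS, and then proves membership and hardness in turn.

\section{Preliminaries}\label{sec:prelims}

There is a set $N=[n]$ of agents and a set $M=[m]$ of goods. Subsets of $M$ are called \emph{bundles}, and agent $i$ evaluates them by a \emph{valuation} $v_i\colon 2^M\to\NN=\{0,1,2,\dots\}$. Agents with the same valuation are \emph{identical}. A valuation $v$ is \emph{normalized} if $v(\emptyset)=0$, and \emph{monotone} if $S\subseteq T$ implies $v(S)\leq v(T)$. It is \emph{submodular} if, for each good $g$, the marginal value $v(S\cup\{g\})-v(S)$ does not increase when the bundle $S\subseteq M\setminus\{g\}$ is enlarged.

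We identify a bundle with its indicator string in $\{0,1\}^m$. A bar denotes bitwise negation, so that $\overline{S}=M\setminus S$, and $\Delta$ denotes Hamming distance.

\paragraph{Envy-freeness up to any good (EFX).}
An \emph{allocation} $X=(X_1,\dots,X_n)$ splits all of $M$ into disjoint, possibly empty, bundles, one per agent. It is \emph{EFX} if
\[
v_i(X_i)\geq v_i(X_j\setminus\{g\})\qquad\text{for all } i,j\in N \text{ and } g\in X_j .
\]

\section{\texorpdfstring{\PLS}{PLS}-completeness for Submodular Valuations}\label{sec:pls}

\paragraph{Total \NP search problems (\TFNP).}
A search problem belongs to \TFNP if every instance has a solution, and solutions have polynomial length and can be verified in polynomial time. A \emph{reduction} from $P$ to $Q$ is a pair of polynomial-time maps. The first turns an instance $I$ of $P$ into an instance of $Q$. The second, given $I$ and any solution of the new instance, returns a solution of $I$.

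\paragraph{Polynomial Local Search (\PLS).}
This class is due to \citet{JPY88}. In a local search problem, an instance $I$ determines a set $F_I$ of feasible solutions, an objective $c_I\colon F_I\to\NN$, and a set of neighbors in $F_I$ for each feasible solution. The task is to find a \emph{local optimum}, that is, a feasible solution without a strictly better neighbor.

\begin{definition}\label{def:pls}
A local search problem is a \emph{basic \PLS problem} if $F_I\subseteq\{0,1\}^\ell$, where $\ell$ is a polynomial in $|I|$, and if, given $I$, one can in polynomial time:
\begin{enumerate}
\item find some $x_{\mathrm{init}}\in F_I$;
\item test whether a string $x$ lies in $F_I$, and evaluate $c_I(x)$ when it does;
\item find a strictly better neighbor of a given $x\in F_I$, or report that there is none.
\end{enumerate}
The class \PLS consists of the \TFNP problems that admit a reduction to a basic one.
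\end{definition}

A problem is \PLS-hard if all of \PLS reduces to it, and \PLS-complete if it also belongs to \PLS. By item 2, we have $c_I<2^q$ for some polynomial $q$ in $|I|$. Replacing $c_I$ by $2^q-1-c_I$ if necessary, we assume that the objective is to be maximized.

\subsection{\texorpdfstring{\PLS}{PLS}-membership}

We use the same formulation of the problem as \citet{GHH25}.

\begin{definition}[\EFX]
The input lists the agents and the goods, and provides a Boolean circuit for a valuation $v\colon 2^M\to\NN$ shared by all agents. The output is either an EFX allocation or a \emph{violation of monotonicity}, namely bundles $S\subseteq T$ with $v(S)>v(T)$.
\end{definition}

Violations serve only to make the problem total. Our hard instances will be normalized, monotone and submodular, so hardness persists when these properties are promised.

\begin{theorem}\label{thm:membership}
\EFX belongs to \PLS.
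\end{theorem}

For two different monotone valuations $v_1$ and $v_2$, solve \EFX for two copies of $v_1$ and let agent 2 take the bundle she prefers. Agent 2 has no envy, and the EFX condition of agent 1 holds with either bundle. Hence:

\begin{corollary}
Finding an EFX allocation for two agents with arbitrary monotone valuations belongs to \PLS.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:membership}]
Let all allocations be feasible, and call two of them neighbors if they differ in the owner of one good. The objective is the lexicographically smallest of the $n$ distinct triples
\[
\bigl(v(X_i),\,|X_i|,\,i\bigr),\qquad i\in N .
\]
Encoding a triple $(a,s,i)$ as the integer $n((m+1)a+s)+i$ preserves the order. Each allocation has at most $nm$ neighbors, so this is a basic \PLS problem.

Let $X$ be a local maximum, and let $i$ be the agent with the smallest triple. If $X$ is EFX, we output it. Otherwise, since $X_i$ has minimum value, we can find $j\in N$ and $g\in X_j$ with $v(X_j\setminus\{g\})>v(X_i)$. If $j=i$, or if $v(X_i\cup\{g\})<v(X_i)$, we have a violation of monotonicity to output. One of these must occur. Indeed, if neither did, then moving $g$ from $j$ to $i$ would raise the triple of $i$, keep the triple of $j$ above the old minimum, and change no other triple. The objective would therefore increase.
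\end{proof}

\subsection{\texorpdfstring{\PLS}{PLS}-hardness}

\begin{theorem}\label{thm:hardness}
\EFX is \PLS-hard, even for two agents and a valuation that is normalized, monotone and submodular.
\end{theorem}

Fix an instance $I$ of any basic \PLS problem. We give every string $x\in\{0,1\}^\ell$ a \emph{quality} $c(x)$ and a \emph{successor} $\sigma(x)$. If $x$ is infeasible, then $c(x)=0$ and $\sigma(x)=x_{\mathrm{init}}$. If $x$ is feasible, then $c(x)=c_I(x)+1$, and $\sigma(x)$ is the better neighbor provided by Definition~\ref{def:pls}, or $x$ itself if there is none. Thus $0\leq c\leq 2^q$, and every string $x$ with
\begin{equation}\label{eq:goal}
c(\sigma(x))\leq c(x)
\end{equation}
is feasible and locally optimal. We first construct a valuation, and then read off such a string from any EFX allocation.

\subsubsection{The valuation}

Let $k=2\ell+1$, and take $m=2k+1$ goods. Write each bundle as a string
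\[
S=(b,\,x_0,\,x_1,\,p),\qquad b\in\{0,1\},\quad x_0,x_1\in\{0,1\}^\ell,\quad p\in\{0,1\}^{k+1}.
\]
The \emph{label} of $S$ is $\lambda(S)=x_b$. The \emph{target} of $S$ is the bundle
\[
T(S)=\begin{cases}
\bigl(0,\;x_0,\;\overline{\sigma(x_0)},\;1\cdots10\cdots0\bigr) & \text{if } b=0,\\[3pt]
\bigl(1,\;\overline{\sigma(x_1)},\;x_1,\;1\cdots10\cdots0\bigr) & \text{if } b=1,
\end{cases}
\]
where the number of ones in the last block is chosen so that $|T(S)|=k$. This is possible because the other blocks have total length $k$. We need two properties of targets.
\begin{enumerate}
\item[(a)] \emph{Flipping a bit of $S$ on which $S$ and $T(S)$ disagree changes neither the label nor the target.} Both are determined by the bit $b$ and the block $x_b$, on which $S$ and $T(S)$ agree.
\item[(b)] \emph{The complement of $T(S)$ has label $\sigma(\lambda(S))$.} Its first bit is $1-b$, and the block selected by this bit contains $\sigma(x_b)$.
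\end{enumerate}

Put $L=(m+1)(2^q+1)$. Define the \emph{score} $h$, its symmetric version $f$, and the valuation $v$ by
\begin{align*}
h(S)&=(m+1)\,c(\lambda(S))+m-\Delta(S,T(S)),\\
f(S)&=\max\{h(S),\,h(\overline{S})\},\\
v(S)&=L\,|S|\,(2m-|S|)+f(S)-f(\emptyset).
\end{align*}
These are integers of polynomial bit length, computable in polynomial time from $I$ and $S$. A circuit for $v$ can therefore be built from $I$ in polynomial time.

\begin{lemma}\label{lem:submodular}
The valuation $v$ is normalized, monotone and submodular.
\end{lemma}

\begin{proof}
Clearly $v(\emptyset)=0$. Adding a good $g$ to a bundle $S\not\ni g$ of size $s$ raises the first term of $v$ by $L(2m-2s-1)$. Since $0\leq f\leq L$, we get
\[
2L(m-s-1)\;\leq\; v(S\cup\{g\})-v(S)\;\leq\; 2L(m-s).
\]
The lower bound is nonnegative, so $v$ is monotone. The lower bound for size $s$ is at least the upper bound for every larger size, so $v$ is submodular.
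\end{proof}

\subsubsection{From EFX allocations to local optima}

\begin{lemma}\label{lem:main}
Let $(A,B)$ be an EFX allocation for two agents with valuation $v$, and let $S\in\{A,B\}$ satisfy $h(S)\geq h(\overline{S})$. Then $x=\lambda(S)$ satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Since $m=2k+1$, we may assume that $|A|\leq k<|B|$. For each $g\in B$ we have $v(B\setminus\{g\})\leq v(A)$ and $|B\setminus\{g\}|\geq|A|$. The first term of $v$ increases with the size of the bundle, so
\begin{equation}\label{eq:stable}
f(B\setminus\{g\})\leq f(A)=h(S)\qquad\text{for all } g\in B .
\end{equation}

Let $T=T(S)$, and suppose that $S\neq T$. Then $S$ and $T$ disagree on some good $g\in B$. Indeed, if $S=B$, then $B\setminus T$ is nonempty because $|B|>|T|$. If $S=A$, then $T\setminus A$ is nonempty because $|A|\leq|T|$ and $A\neq T$. Let $S'$ be $S$ with bit $g$ flipped, so that $S'$ is either $B\setminus\{g\}$ or its complement. By (a), the bundle $S'$ has the same label and target as $S$, and it is one step closer to that target. Hence $f(B\setminus\{g\})\geq h(S')=h(S)+1$, contradicting \eqref{eq:stable}.

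Thus $S=T$, and by (b) the label of $\overline{S}$ is $\sigma(x)$. It follows that
\[
(m+1)\,c(\sigma(x))\;\leq\; h(\overline{S})\;\leq\; h(S)\;=\;(m+1)\,c(x)+m .
\]
As $c$ takes integer values, $c(\sigma(x))\leq c(x)$.
\end{proof}

The reduction maps $I$ to the circuit for $v$, and maps an EFX allocation to the label of a bundle with the higher score. Lemma~\ref{lem:submodular} shows that $v$ has the required properties, and in particular admits no violation. Lemma~\ref{lem:main} shows that the label is a local optimum of $I$. This proves Theorem~\ref{thm:hardness}.

\begin{remark}
The hardness of \KNESER, proved by \citet{GHH25} as an intermediate step, follows as well. The odd Kneser graph joins two $k$-subsets of $[2k+1]$ when they are disjoint. If $A$ is a local maximum of $f$ on this graph, then \eqref{eq:stable} holds for $B=\overline{A}$, and this inequality is all that the proof uses about EFX.
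\end{remark}

For completeness, we finish with the argument of \citet{GHH25} for more agents.

\begin{corollary}
For every $n\geq2$, finding an EFX allocation for $n$ agents who share a normalized, monotone and submodular valuation is \PLS-complete.
\end{corollary}

\begin{proof}
Membership is Theorem~\ref{thm:membership}. For hardness, take the valuation $v$ above, add a set $G$ of $n-2$ new goods, and let
\[
v'(S)=v(S\cap M)+(v(M)+1)\,|S\cap G| .
\]
Old goods keep their marginal values and new goods have a constant positive one, so $v'$ is normalized, monotone and submodular. In an EFX allocation for $v'$, some bundle avoids $G$ and is worth at most $v(M)$. Each new good must then be alone in its bundle, as otherwise we could remove another good and leave a value above $v(M)$. The two remaining bundles partition $M$ and form an EFX allocation for $v$.
\end{proof}

\end{document}
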